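\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\E{\mathbb{E}} \def\F{\mathbb{F}} \def\P{\mathbb{P}} \def\R{\mathbb{R}} \def\D{\mathbb{D}}
\def\Ac{\mathcal{A}} \def\Cc{\mathcal{C}} \def\Dc{\mathcal{D}} \def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}} \def\Gc{\mathcal{G}} \def\Mc{\mathcal{M}} \def\Yc{\mathcal{Y}} \def\Zc{\mathcal{Z}}
\def\Om{\Omega} \def\om{\omega} \def\Omb{\overline{\Omega}} \def\eps{\varepsilon}
\def\Pb{\overline{\mathbb{P}}} \def\Pcb{\overline{\mathcal{P}}} \def\Fbb{\overline{\mathbb{F}}}
\def\Fcb{\overline{\mathcal{F}}} \def\Hb{\overline{H}} \def\Ih{\widehat{I}} \def\muh{\widehat{\mu}}
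\def\1{\mathbf{1}} \def\Xcr{\langle X\rangle} \def\Rs{\mathsf{R}}

\title{Complete duality for Skorokhod embedding and continuous martingale transport under finitely-many marginal constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the optimal Skorokhod embedding problem with finitely many marginals and an arbitrary initial law. For every nonnegative measurable reward, we prove that there is no duality gap and that a quasi-sure dual problem has a solution. The marginals only need to be increasing in convex order. Such a result was known for a single marginal and a deterministic starting point. We obtain it from the same statement for martingale transport on continuous paths, where the payoff is an arbitrary nonnegative measurable functional and need not be invariant under time change. We also show that the duality of Guo, Tan \& Touzi holds in its original form without their additional assumption for several marginals.
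\end{abstract}

\section{Introduction}

Let $\mu=(\mu_0,\dots,\mu_n)$ be probability measures on $\R$ with finite first moments, increasing in convex order. An embedding of $\mu$ is a Brownian motion $B$ with stopping times $0=T_0\le T_1\le\dots\le T_n$ such that $B_{T_k}\sim\mu_k$ for each $k$ and $B_{T_n\wedge\cdot}$ is uniformly integrable. The optimal Skorokhod embedding problem (SEP) asks for the largest expected reward $\E[\Phi(B,T)]$ over all embeddings. After a time change, it becomes a special case of the martingale transport problem, in which $\E[\xi(X)]$ is maximized over continuous martingales $X$ with prescribed laws at finitely many dates.

Since the work of Hobson \cite{Hobson}, and later \cite{BHP,GHT}, these values have been read as model-free price bounds. The dual problem looks for the cheapest superhedge made of Vanilla options and dynamic trading. Following Beiglb\"ock, Nutz \& Touzi \cite{BNT}, we call a duality \emph{complete} if it holds for all nonnegative measurable rewards and the dual problem is attained. The model for such results is Kellerer's theorem \cite{Kellerer} in classical transport.

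For the optimal SEP, Beiglb\"ock, Cox \& Huesmann \cite{BCH} proved duality with one marginal and a semicontinuous reward. Several marginals were treated by Guo, Tan \& Touzi \cite{GTT} and in \cite{BCHPP}; see \cite{BCH2} for the geometry of the optimizers. In \cite{GTT} the reward is bounded from above and upper semicontinuous in time. When $n\ge2$, it must also be jointly upper semicontinuous, or be a sum of terms that are uniformly continuous in the earlier stopping times. Dual attainment is left open there. Beiglb\"ock, Nutz \& Stebegg \cite{BNS} then obtained a complete duality for $n=1$ and $\mu_0=\delta_0$.

For martingale transport in discrete time, complete duality is due to \cite{BNT} for one period and to Nutz, Stebegg \& Tan \cite{NST} for several periods. See Che, Lim \& Sun \cite{CLS} for attainment with several assets. In continuous time, Dolinsky \& Soner \cite{DS} and Hou \& Ob{\l}\'oj \cite{HO} proved pathwise dualities under uniform continuity conditions on the payoff. Herrmann \& Stebegg \cite{HS} obtained attainment for a particular class of payoffs on c\`adl\`ag paths. Cheridito, Kiiski, Pr\"omel \& Soner \cite{CKPS} reached Borel payoffs on the Skorokhod space by passing to a Fatou closure of the set of hedging outcomes. A duality with attainment for continuous-time martingale transport is mentioned as open in the introduction of \cite{BNS}, and we know of no later solution.

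This paper has three results.
\begin{itemize}
\item Complete duality holds for the optimal SEP, for every $n$ and every $\mu$ (Theorem \ref{th:SEP}).
\item The main theorem of \cite{GTT} holds, with its original dual problem, without the additional assumption for $n\ge2$ (Theorem \ref{th:GTT}).
\item Complete duality holds for martingale transport on continuous paths (Theorem \ref{th:MT}). The optimal trading strategy is predictable for the raw canonical filtration.
\end{itemize}

The set of continuous martingale laws with given marginals is not compact, and we do not start from a duality for regular payoffs. Instead, we allow mass to be abandoned at each date. The marginal constraints then become two families of inequalities, one on the surviving mass and one on its potential. A prediction argument shows that this does not change the value. The static hedge is given by the Lagrange multipliers of these inequalities.

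Several ingredients come from earlier work. The irreducible components are from Beiglb\"ock \& Juillet \cite{BJ}, and the form of the static positions is from \cite{BNT,NST}. Choquet's theorem is used to reach measurable rewards in \cite{Kellerer,BNT,BNS}. We apply it on a space of measures, as Ambrosio, Di Marino \& Savar\'e \cite{ADS} do for the $p$-modulus. Quasi-sure hedging of measurable claims without marginal constraints was developed in \cite{NN,PRT,Nutz}, and we follow Nutz \cite{Nutz} in combining the optional decomposition with a pathwise covariation.

Section \ref{sec:SEP} contains the results on the optimal SEP. Section \ref{sec:MT} states the transport duality and derives the embedding duality from it. The remaining proofs are in Section \ref{sec:proofs}. The Appendix proves a minimax lemma and lists the classical facts (F1)--(F7) that we use.

\medskip
\noindent{\bf Notations.} (i) Fix $n\ge1$. Let $\Theta:=\{\theta\in\R_+^n:\theta_1\le\dots\le\theta_n\}$ and $\Omb:=C(\R_+,\R)\times\Theta$, with canonical element $(B,T)$ and $T_0:=\theta_0:=0$. We write $\Fbb=(\Fcb_t)$ for the smallest filtration to which $B$ is adapted and for which the $T_k$ are stopping times.

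\noindent(ii) Fix $0=t_0<\dots<t_n=1$. Let $\Om_t:=C([0,t],\R)$ and $\Om:=\Om_1$, with canonical process $X$ and raw filtration $\F=(\Fc_t)$. Functions on $\Om_t$ are also viewed as functions of longer paths. Under a given law, stochastic integrals are taken in the usual augmentation.

\noindent(iii) For a finite measure $\nu$, we write $\nu(f)$ for the integral, $|\nu|$ for the mass and $f_\#\nu$ for the image measure. On $\R$, its potential is $u_\nu(z):=\int|y-z|\,\nu(dy)$.

\noindent(iv) A function $f$ is upper semianalytic (u.s.a.) if all sets $\{f>c\}$ are analytic. Borel functions are u.s.a. A property holds $\mathcal N$-q.s.\ if it holds a.s.\ under each law in $\mathcal N$.

\section{The optimal Skorokhod embedding problem and its duals}\label{sec:SEP}

\subsection{The embedding problem}

We fix $\mu=(\mu_0,\dots,\mu_n)$ as in the introduction. Let $\Pcb$ be the set of laws on $\Omb$ under which $B$ is an $\Fbb$-Brownian motion, with any initial law, and $B_{T_n\wedge\cdot}$ is uniformly integrable. Let $\Pcb(\mu)$ be the subset on which $B_{T_k}\sim\mu_k$ for $0\le k\le n$. A reward $\Phi$ is non-anticipative if $\Phi(\om,\theta)=\Phi(\om_{\theta_n\wedge\cdot},\theta)$. The primal value is
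\[
P(\mu):=\sup_{\Pb\in\Pcb(\mu)}\E^{\Pb}[\Phi(B,T)].
\]

\subsection{The duality results}

\paragraph{Components.}
For $1\le k\le n$, set $g_k:=u_{\mu_k}-u_{\mu_{k-1}}\ge0$ and $O_k:=\{g_k>0\}$. Let $I$ be a connected component of $O_k$; the index $k$ is regarded as part of $I$. For a finite endpoint $b$ of $I$, put
\[
m_I(b):=\lim_{I\ni z\to b}\frac{g_k(z)}{2|z-b|}.
\]
Let $\Ih$ be $I$ together with those endpoints for which $m_I(b)>0$. Define $J_k(x):=\Ih$ for $x\in I$, and $J_k(x):=\{x\}$ for $x\notin O_k$. Superhedging will be required under all laws in
\[
\Pcb^J:=\big\{\Pb\in\Pcb:\ B_{T_k}\in J_k(B_{T_{k-1}})\ \ \Pb\text{-a.s. for }1\le k\le n\big\}.
\]
These laws need not have the marginals $\mu$, and $\Pcb(\mu)\subset\Pcb^J$ by Lemma \ref{lem:comp}. A martingale with values in a closed interval is absorbed at the endpoints. Hence, under $\Pb\in\Pcb^J$, the path stays in $J_k(B_{T_{k-1}})$ during $[T_{k-1},T_k]$.

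\paragraph{Static positions.}
Let $\Cc_k$ be the set of functions $\chi:\R\to\R$ that vanish outside $O_k$ and are convex on each $\Ih$. Let $\chi'$ be the mean of the one-sided derivatives on $O_k$, and zero elsewhere. Let $\chi''$ be the second derivative measure on $O_k$, and let $j_I(b):=\chi(b)-\lim_{I\ni z\to b}\chi(z)\ge0$ for $b\in\Ih\setminus I$. Set
\begin{align*}
\Delta\chi(x,y)&:=\chi(y)-\chi(x)-\chi'(x)(y-x),\\
\langle\chi\rangle_k&:=\sum_I\Big(\frac12\int_I g_k\,d\chi''+\sum_{b\in\Ih\setminus I}m_I(b)j_I(b)\Big).
\end{align*}
Note that $\Delta\chi(x,y)\ge0$ for $y\in J_k(x)$.

A \emph{static position} $\zeta=(\varphi,\chi)$ consists of Borel functions $\varphi_0,\dots,\varphi_n:\R\to[0,\infty]$ and of $\chi_k\in\Cc_k$, $1\le k\le n$. Its price and its running payoff are
\begin{align}
\mu(\zeta)&:=\sum_{k=0}^n\mu_k(\varphi_k)+\sum_{k=1}^n\langle\chi_k\rangle_k\ \in[0,\infty],\notag\\
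\overline\Psi_t&:=\sum_{k=0}^n\varphi_k(B_{T_k})\1_{\{T_k\le t\}}+\sum_{k=1}^n\Delta\chi_k(B_{T_{k-1}\wedge t},B_{T_k\wedge t}).\label{eq:Psi}
\end{align}
This is a portfolio of Vanilla options and forward contracts. Indeed, with $\chi_0=\chi_{n+1}=0$,
\begin{equation}\label{eq:vanilla}
\overline\Psi_{T_n}=\sum_{k=0}^n\lambda_k(B_{T_k})-\sum_{k=1}^n\chi_k'(B_{T_{k-1}})(B_{T_k}-B_{T_{k-1}}),
\qquad\lambda_k:=\varphi_k+\chi_k-\chi_{k+1}.
\end{equation}
By Lemma \ref{lem:comp}, $\overline\Psi_{T_n}$ has expectation $\mu(\zeta)$ under every $\Pb\in\Pcb(\mu)$. We call $\zeta$ \emph{regular} if the $\varphi_k$ and $\chi_k'$ are bounded and the $\chi_k$ have linear growth. In that case the $\lambda_k$ have linear growth and $\mu(\zeta)=\sum_k\mu_k(\lambda_k)$.

\paragraph{The dual problem.}
Let $\Dc^*$ be the set of pairs $(\zeta,\Hb)$, where $\Hb$ is $\Fbb$-progressive and vanishes after $T_n$, such that $\Pcb^J$-q.s.
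\begin{equation}\label{eq:dual}
\int_0^{T_n}\Hb_s^2ds<\infty,\qquad
\overline\Psi_t+(\Hb\cdot B)_t\ge0\ \text{ for all }t,\qquad
\overline\Psi_{T_n}+(\Hb\cdot B)_{T_n}\ge\Phi(B,T).
\end{equation}
Set $D^*(\mu):=\inf\{\mu(\zeta):(\zeta,\Hb)\in\Dc^*\}$.

\begin{Theorem}\label{th:SEP}
Let $\Phi:\Omb\to[0,\infty]$ be non-anticipative and u.s.a.

\noindent{\rm(i)} We have $P(\mu)=D^*(\mu)$, and the infimum $D^*(\mu)$ is attained.

\noindent{\rm(ii)} If $\Phi$ is bounded, the value of the infimum is unchanged when $\zeta$ is required to be regular.
\end{Theorem}

\paragraph{The case of a reward that is semicontinuous in time.}
Let $\mu_0=\delta_0$ and $\Pcb^0:=\{\Pb\in\Pcb:B_0=0\text{ a.s.}\}$. A strong supermartingale is a process that satisfies the supermartingale inequality between any two ordered finite stopping times. The dual value $D(\mu)$ of \cite{GTT} is the infimum of $\sum_{k=1}^n\mu_k(\lambda_k)$ over \emph{continuous} $\lambda_k$ of linear growth such that
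\[
\sum_{k=1}^n\lambda_k(B_{T_k})+(\Hb\cdot B)_{T_n}\ge\Phi(B,T),\qquad\Pcb^0\text{-q.s.}
\]
Here $\Hb$ is $\Fbb$-progressive, and $\Hb\cdot B$ must be well defined and a strong supermartingale under every $\Pb\in\Pcb^0$.

\begin{Theorem}\label{th:GTT}
Let $\mu_0=\delta_0$. Let $\Phi:\Omb\to\R$ be Borel, non-anticipative and bounded from above, with $\Phi(\om,\cdot)$ upper semicontinuous for Wiener-a.e.\ $\om$. Then $P(\mu)=D(\mu)$ for every $n\ge1$.
\end{Theorem}

Thus Assumption 2.3 can be deleted from \cite[Theorem 2.4]{GTT}.

\subsection{Consequences and examples}

\begin{Remark}
For $n=1$ and $\mu_0=\delta_0$, Theorem \ref{th:SEP}(i) is a version of the duality in \cite{BNS}. Part (ii) is close to the formulation of \cite{GTT}. For regular $\zeta$, the forward contracts in \eqref{eq:vanilla} can be absorbed into $\Hb$, and $\Hb\cdot B$ is a strong supermartingale under all of $\Pcb^J$ by Lemma \ref{lem:weak}. So two changes to $D(\mu)$ suffice to cover all bounded Borel rewards: the $\lambda_k$ become Borel, and $\Pcb^0$ is replaced by $\Pcb^0\cap\Pcb^J$.
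\end{Remark}

\begin{Corollary}\label{cor:polar}
{\rm(i)} Let $P(\mu)<\infty$ and let $(\zeta,\Hb)$ attain $D^*(\mu)$. Then $\Pb\in\Pcb(\mu)$ is optimal if and only if $\E^{\Pb}[(\Hb\cdot B)_{T_n}]=0$ and the last inequality in \eqref{eq:dual} is an equality $\Pb$-a.s.

\noindent{\rm(ii)} Let $A\subset\Omb$ be Borel with $\1_A$ non-anticipative. Then $A$ is null under all of $\Pcb(\mu)$ if and only if there are $\mu_k$-null Borel sets $N_k$ such that $A\setminus\bigcup_k\{B_{T_k}\in N_k\}$ is null under all of $\Pcb^J$.
\end{Corollary}

\begin{proof}
For (i), take expectations in \eqref{eq:dual} and use Lemma \ref{lem:weak}. In (ii), sufficiency is clear. For necessity, take a dual optimizer for $\Phi=\1_A$. Since $\mu(\zeta)=0$, the set $N_k:=\{\varphi_k>0\}$ is $\mu_k$-null and $\chi_k$ is affine on each $\Ih$. Let $\tau$ be the first $T_k$ with $B_{T_k}\in N_k$, and $\tau=\infty$ if there is none. Under $\Pb\in\Pcb^J$, we have $\overline\Psi=0$ before $\tau$. So $(\Hb\cdot B)_{\tau\wedge\cdot}$ is a nonnegative continuous local martingale starting at $0$, and it vanishes. Hence $\1_A\le0$ a.s.\ on $\{\tau=\infty\}$.
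\end{proof}

Continuity of the $\lambda_k$ cannot be kept for Borel rewards, by \cite[Example 2.12]{GTT}. The next two examples, adapted from \cite[Section 8]{BNT}, explain the other features of $D^*(\mu)$. In both, $n=1$. We call $(\lambda_0,\lambda_1)\in L^1(\mu_0)\times L^1(\mu_1)$ a \emph{global hedge} if $\E^{\Pb}[\lambda_0(B_0)+\lambda_1(B_{T_1})]\ge\E^{\Pb}[\Phi]$ for all $\Pb\in\Pcb$ under which the left side is defined.

\begin{Example}[The restriction to $\Pcb^J$]
Let $U,U'$ be independent and uniform on $[-1,1]$, let $\mu_0=\mu_1$ be their law, and let $\Phi=\1_{\{T_1>0\}}$. Then $P(\mu)=0$. The variable $(1-\eps)U+\eps U'$ is smaller than $U$ in convex order. So one can go from $B_0=(1-\eps)U$ through this variable to $\mu_1$, with $T_1>0$ a.s. Letting $\eps\to0$ shows that every global hedge costs at least $1$.
\end{Example}

\begin{Example}[The generalized price]
Let $\mu_0$ have infinite variance, $\mu_1=\mu_0*N(0,1)$ and $\Phi=T_1$. Then $J_1\equiv\R$. The position $\varphi=0$, $\chi_1(x)=x^2$ replicates $\Phi$ by It\^o's formula, at price $1=P(\mu)$. Now let $(\lambda_0,\lambda_1)$ be a global hedge and $\lambda_0(x)<\infty$. Testing with exit times of intervals around $x$ shows that $\lambda_1(y)-(y-x)^2\ge-C(1+|y|)$ for $y\neq x$. This contradicts $\lambda_1\in L^1(\mu_1)$, so there is no global hedge.
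\end{Example}

\section{Martingale transport on continuous paths}\label{sec:MT}

\subsection{Robust superhedging and duality}

Let $\Mc$ be the set of martingale laws on $\Om$. Let $\Mc(\mu)$ be the subset with $X_{t_k}\sim\mu_k$ for all $k$, and $\Mc^J$ the subset with $X_{t_k}\in J_k(X_{t_{k-1}})$ a.s.\ for all $k\ge1$. For a static position $\zeta$, define $\Psi_t$ by \eqref{eq:Psi} with $(X,t_k)$ in place of $(B,T_k)$. Given a payoff $\xi$, let $\tilde\Dc^*$ be the set of pairs $(\zeta,H)$, with $H$ an $\F$-predictable process, such that $\Mc^J$-q.s.
\begin{equation}\label{eq:dualMT}
\int_0^1H_t^2\,d\Xcr_t<\infty,\qquad
\Psi_t+(H\cdot X)_t\ge0\ \text{ for all }t,\qquad
\Psi_1+(H\cdot X)_1\ge\xi .
\end{equation}
Set
\[
\tilde P(\mu):=\sup_{\P\in\Mc(\mu)}\E^{\P}[\xi],\qquad
\tilde D^*(\mu):=\inf\{\mu(\zeta):(\zeta,H)\in\tilde\Dc^*\}.
\]

\begin{Theorem}\label{th:MT}
Let $\xi:\Om\to[0,\infty]$ be u.s.a.

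\noindent{\rm(i)} We have $\tilde P(\mu)=\tilde D^*(\mu)$, and the infimum $\tilde D^*(\mu)$ is attained.

\noindent{\rm(ii)} If $\xi$ is bounded, the value of the infimum is unchanged when $\zeta$ is required to be regular.
\end{Theorem}

\paragraph{Financial interpretation.}
Every nonnegative measurable claim has a cheapest semi-static superhedge, and its cost is the upper price bound over calibrated continuous models. This covers digital Asian options, barriers monitored on time windows, occupation times, and options on local time or realized variance. The transport duality in \cite[Theorem 3.1]{GTT} needs $\xi$ to be invariant under time changes that fix the maturities, which excludes the first three. Our inequality is quasi-sure, so it does not contain the pathwise statements of \cite{DS,HO} for regular payoffs. Corollary \ref{cor:polar} carries over with the same proof.

\subsection{From martingale transport to Skorokhod embedding}

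We use the time changes from the proof of \cite[Theorem 3.1]{GTT}, but transfer strategies in the opposite direction. For $t\in[t_{k-1},t_k]$, put $a_k(t):=(t-t_{k-1})/(t_k-t)\in[0,\infty]$, and define on $\Omb$
\[
C_t:=(T_{k-1}+a_k(t))\wedge T_k,\qquad M_t:=B_{C_t}.
\]
On $\Om$, take a Borel version of $\Xcr$ by (F7) and let $W_u:=X_{\inf\{t:\Xcr_t>u\}\wedge1}$. Set $\Rs(X):=(W,\Xcr_{t_1},\dots,\Xcr_{t_n})\in\Omb$, with a fixed value on the Borel $\Mc$-polar set where this is not defined.

\begin{Lemma}\label{lem:time}
{\rm(i)} For $\P\in\Mc$, the law of $(\Rs(X),(X_{t_k})_k)$ equals that of $((B_{T_n\wedge\cdot},T),(B_{T_k})_k)$ under some $\Pb\in\Pcb$.

\noindent{\rm(ii)} Under $\Pb\in\Pcb$, $M$ is a continuous martingale with $M_{t_k}=B_{T_k}$ and $\Rs(M)=(B_{T_n\wedge\cdot},T)$.

\noindent{\rm(iii)} For each $\F$-predictable $H$ there is an $\Fbb$-progressive $\Hb$, vanishing after $T_n$, with the following property. Under each $\Pb\in\Pcb$, we have $\int_0^{T_n}\Hb^2ds=\int_0^1H(M)^2d\langle M\rangle$. If this is a.s.\ finite, then $(\Hb\cdot B)_{C_t}=(H(M)\cdot M)_t$ for all $t$.
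\end{Lemma}

\begin{proof}
Item (i) is the Dambis--Dubins--Schwarz theorem \cite[Theorem V.1.7]{RY}. Uniform integrability holds because each $W_u$ is a conditional expectation of $X_1$. Item (ii) follows from optional sampling and $\langle M\rangle=C$. For (iii), set
\[
\Hb_s:=\sum_{k=1}^n\1_{\{T_{k-1}<s\le T_k\}}\,H_{a_k^{-1}(s-T_{k-1})}(M).
\]
This is a Borel function of $(s,\om,\theta)$. For $s\le r$, it is unchanged when $(\om,\theta)$ is replaced by $(\om_{r\wedge\cdot},(\theta_k\wedge r)_k)$. So it is progressive. Since $\Hb_{C_t}=H_t(M)$ for $dC$-a.e.\ $t$, the identities are the time-change formulas \cite[Propositions V.1.4, V.1.5]{RY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:SEP}]
The payoff $\xi:=\Phi\circ\Rs$ is u.s.a., and $\tilde P(\mu)=P(\mu)$ by Lemma \ref{lem:time}(i),(ii). Let $(\zeta,H)\in\tilde\Dc^*$ and $\Pb\in\Pcb^J$. The law of $M$ is in $\Mc^J$, and $C$ maps $[0,1]$ onto $[0,T_n]$. Moreover $\Psi_t(M)\le\overline\Psi_{C_t}$ and $\xi(M)=\Phi(B,T)$. By Lemma \ref{lem:time}(iii), $(\zeta,\Hb)\in\Dc^*$. Both claims now follow from Theorem \ref{th:MT} and the weak duality in Lemma \ref{lem:weak}.
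\end{proof}

\section{Proofs of Theorems \ref{th:MT} and \ref{th:GTT}}\label{sec:proofs}

Section \ref{sub:tech} proves weak duality and replaces the marginal constraints by inequalities. The static position is constructed in Section \ref{sub:static} and the dynamic strategy in Section \ref{sub:dyn}. Section \ref{sub:end} concludes.

\subsection{Technical lemmas}\label{sub:tech}

The first lemma is known from \cite{BJ,BNT}. We include a proof because its formulas are used again.

\begin{Lemma}\label{lem:comp}
Let $(Y,Z)$ be a one-step martingale with marginals $\mu_{k-1},\mu_k$. Then $Z\in J_k(Y)$ a.s., and $\E[\Delta\chi(Y,Z)]=\langle\chi\rangle_k$ for all $\chi\in\Cc_k$.
\end{Lemma}

\begin{proof}
Let $\ell_z(x,y):=|y-z|-|x-z|-\mathrm{sgn}(x-z)(y-x)$, with $\mathrm{sgn}(0)=0$. It equals $2|y-z|$ if $z$ is strictly between $x$ and $y$, it equals $|y-x|$ if $z=x$, and it is zero otherwise. We have $g_k(z)=\E[\ell_z(Y,Z)]$. Apply this to a countable dense subset of $\R\setminus O_k$ containing all finite endpoints of components. It follows that a.s.\ $Z=Y$ on $\{Y\notin O_k\}$, and $Z$ is in the closure of $I$ on $\{Y\in I\}$. Hence, for $z\in I$,
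\[
g_k(z)=\E[\ell_z(Y,Z);Y\in I]=2\,\E[(Z-z)^+-(Y-z)^+;Y\in I].
\]
At a finite right endpoint $b$, dominated convergence gives $m_I(b)=\P[Y\in I,Z=b]$. Left endpoints are symmetric. So $Z\in J_k(Y)$. The last claim follows by integrating Taylor's formula
\begin{equation}\label{eq:Taylor}
\Delta\chi(x,y)=\frac12\int_I\ell_z(x,y)\,\chi''(dz)+\sum_{b\in\Ih\setminus I}j_I(b)\1_{\{y=b\}},\qquad x\in I,\ y\in\Ih.\qedhere
\end{equation}
\end{proof}

\begin{Lemma}\label{lem:weak}
Let $(\zeta,\Hb)\in\Dc^*$ and $\Pb\in\Pcb^J$ with $\E^{\Pb}[\overline\Psi_{T_n}]<\infty$. Then $\Hb\cdot B$ is a strong $\Pb$-supermartingale. The analogous statement holds for $\tilde\Dc^*$. In particular, $P(\mu)\le D^*(\mu)$ and $\tilde P(\mu)\le\tilde D^*(\mu)$.
\end{Lemma}

\begin{proof}
The conditional Jensen inequality gives $0\le\overline\Psi_\tau\le\E^{\Pb}[\overline\Psi_{T_n}|\Fcb_\tau]$ for every stopping time $\tau$. So the local martingale $\Hb\cdot B$ is bounded from below by a process of class (D), and Fatou's lemma applies. If $\Pb\in\Pcb(\mu)$, then $\E^{\Pb}[\overline\Psi_{T_n}]=\mu(\zeta)$ by Lemma \ref{lem:comp}, and thus $\E^{\Pb}[\Phi]\le\mu(\zeta)$. The proof on $\Om$ is the same.
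\end{proof}

\paragraph{Flows.}
For each component $I$, fix compact intervals $K_I^j$ increasing to $\Ih$. For $t_{k-1}\le q<r\le t_k$, let $\Gamma_{q,r}$ be the set of laws $Q$ on $\Om_r$ such that:
\begin{itemize}
\item $X|_{[0,q]}$ is a.s.\ equal to a deterministic path $e(Q)$, whose value at $t_{k-1}$ we denote by $x(Q)$;
\item on $[t_{k-1},r]$, $X$ stays a.s.\ in a deterministic compact subset of $J_k(x(Q))$;
\item $X$ is a martingale on $[q,r]$.
\end{itemize}
Using the $K^j_I$, these conditions can be written with countably many test functions. So $\Gamma_{q,r}$ is a Borel set, and $e,x$ are Borel maps. Put $\Gamma_k:=\Gamma_{t_{k-1},t_k}$. Put also $\Gamma_{n+1}:=\Om$, with $e(\om):=\om$ and $x(\om):=\om_1$.

A \emph{flow} is a family $\sigma=(\sigma_1,\dots,\sigma_{n+1})$ of finite measures $\sigma_k$ on $\Gamma_k$ with $|\sigma_1|\le1$ and
\[
\alpha_k:=e_\#\sigma_{k+1}\ \le\ \beta_k:=\int Q\,\sigma_k(dQ),\qquad1\le k\le n.
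\]
Here $\beta_k$ is the mass that arrives at $t_k$, and $\alpha_k$ is the part that is kept. We also write $\alpha_0:=e_\#\sigma_1$ and
\[
\pi_k:=x_\#\sigma_{k+1},\qquad
\gamma_k:=\int\gamma_Q\,\sigma_k(dQ),\qquad
\gamma_Q(z):=\E^Q\big[|X_{t_k}-z|-|X_{t_{k-1}}-z|\big]\ge0.
\]
The function $\gamma_Q$ vanishes outside the component containing $x(Q)$. The notation $\pi\le\mu$ means that $\pi_k\le\mu_k$ for $0\le k\le n$. Objects attached to a flow $\sigma'$ carry a prime.

\begin{Lemma}\label{lem:thin}
{\rm(i)} Let $\rho_k$ be finite measures on $\Gamma_k$, $1\le k\le n+1$, with $|\rho_1|\le1$. Set $d_k:=|(e_\#\rho_{k+1}-\int Q\,\rho_k(dQ))^+|$. There is a flow $\sigma'\le\rho$ with $|\rho_{n+1}-\alpha_n'|\le\sum_{k=1}^nd_k$.

\noindent{\rm(ii)} Let $\sigma$ be a flow and let $h_k:\Gamma_k\to[0,1]$ be Borel. There is a flow $\sigma'$ with $\sigma_k'\le h_k\sigma_k$ for all $k$ and $|\alpha_n-\alpha_n'|\le\sum_{k=1}^{n+1}\sigma_k(1-h_k)$.
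\end{Lemma}

\begin{proof}
Put $\sigma_1':=\rho_1$ and $\sigma_{k+1}':=(a\circ e)\rho_{k+1}$, where $a$ is the density of $(e_\#\rho_{k+1})\wedge\beta_k'$ with respect to $e_\#\rho_{k+1}$. Then $\sigma'$ is a flow, and
\[
|\rho_{k+1}-\sigma_{k+1}'|=|(e_\#\rho_{k+1}-\beta_k')^+|\le d_k+|\rho_k-\sigma_k'|.
\]
This proves (i). For (ii), take $\rho_k=h_k\sigma_k$, so that $d_k\le\sigma_k(1-h_k)$.
\end{proof}

A flow abandons mass at $t_k$ after seeing $X_{t_k}$. A continuous martingale has to redirect this mass strictly earlier. The next lemma shows that this can be done with a small loss, while the marginal is matched exactly.

\begin{Lemma}\label{lem:predict}
Let $s<t$, $\eps>0$, and let $R$ be a martingale law on $\Om_t$. Suppose that $\nu:=(X_t)_\#R$ is smaller in convex order than a law $\nu'$ with finite first moment. Let $\alpha\le R$ be a measure with $\pi:=(X_t)_\#\alpha\le\nu'$. Then there is a martingale law $\P$ on $\Om_t$, equal to $R$ on $\Fc_s$, with $X_t\sim\nu'$ and $|(\alpha-\P)^+|\le\eps$.
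\end{Lemma}

\begin{proof}
Let $X\sim R$, let $U$ be an independent uniform variable on $[0,1]$, and put $\Gc_r:=\sigma(U)\vee\Fc_r$. Set $A:=\{U>\frac{d\alpha}{dR}(X)\}$. The law of $X$ on $A^c$ is $\alpha$, and the law of $X_t$ on $A$ is $\nu-\pi$. The measure $\nu-\pi$ is smaller than $\nu'-\pi$ in convex order, so Strassen's theorem \cite{Strassen} gives a martingale kernel $\kappa$ from the first to the second. Let $Y:=X_t$ on $A^c$, and on $A$ draw $Y$ from $\kappa(X_t,\cdot)$ with independent randomness. Then $Y\sim\nu'$ and $\E[Y|\Gc_t]=X_t$.

Take $r_i\in(s,t)$ increasing to $t$. By continuity of $X$, we have $\Gc_t=\bigvee_i\Gc_{r_i}$, so $p_i:=\E[\1_A|\Gc_{r_i}]\to\1_A$ a.s. Let
\[
\tau:=\inf\{r_i:\ i\ge i_0,\ p_i>1/2\}\wedge t.
\]
For every $i_0$, we have $\tau<t$ a.s.\ on $A$. Choose $i_0$ so that $A^c\cap\{\tau<t\}$ has probability at most $\eps$.

Let $X':=X$ on $[0,\tau]$. On $\{\tau<t\}$, continue with Bass's construction \cite{Bass}, as follows. Take an independent Brownian motion $W$. Using the conditional quantile function of $Y$, choose a variable $Y'$, measurable for $\Gc_\tau\vee\sigma(W_1)$, with the same conditional law as $Y$ given $\Gc_\tau$. For $u\in[0,1]$, let $X'_{\tau+u(t-\tau)}$ be a continuous version of $\E[Y'|\Gc_\tau,W_{u\wedge\cdot}]$. Since $\E[Y|\Gc_\tau]=X_\tau$, the process $X'$ is a continuous martingale. Since $Y=X_t$ on $\{\tau=t\}$, we have $X'_t\sim\nu'$. Finally, $X'=X$ on $A^c$ outside an event of probability at most $\eps$. Let $\P$ be the law of $X'$.
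\end{proof}

\begin{Proposition}\label{prop:relax}
If a flow satisfies $\pi\le\mu$ and $\gamma_k\le g_k$ for all $k$, then $\alpha_n(\xi)\le\tilde P(\mu)$.
\end{Proposition}

\begin{proof}
We show by induction on $k$ that, for each $\eps>0$, there is a martingale law $\P_k$ on $\Om_{t_k}$ with marginals $\mu_0,\dots,\mu_k$ and $|(\alpha_k-\P_k)^+|\le\eps$. Take $\P_0=\mu_0$.

Given $\P_{k-1}$, let $a$ be the density of $\alpha_{k-1}\wedge\P_{k-1}$ with respect to $\alpha_{k-1}$. Put $\beta:=\int a(e(Q))\,Q\,\sigma_k(dQ)$ and $\alpha:=\alpha_k\wedge\beta$. Then $|\alpha_k-\alpha|\le|\beta_k-\beta|\le\eps$. Let $R$ be the sum of $\beta$ and the extension of $\P_{k-1}-\alpha_{k-1}\wedge\P_{k-1}$ by paths that are constant after $t_{k-1}$. Its terminal law $\nu$ satisfies
\[
u_\nu\le u_{\mu_{k-1}}+\gamma_k\le u_{\mu_k}.
\]
So $R$ is a martingale law extending $\P_{k-1}$, and $\nu$ is smaller than $\mu_k$ in convex order. Lemma \ref{lem:predict} gives $\P_k$ with $|(\alpha_k-\P_k)^+|\le2\eps$, which completes the induction.

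Thus $\alpha_n(\xi\wedge N)\le\tilde P(\mu)+N\eps$ for all $N$ and $\eps$.
\end{proof}

\subsection{Construction of the static position}\label{sub:static}

Given $\chi_1,\dots,\chi_n$, define the cost of a law $Q\in\Gamma_{q,r}$ in period $k$, and the cost of a flow, by
\[
c(Q):=\E^Q[\chi_k(X_r)-\chi_k(X_q)]\in[0,\infty),\qquad c(\sigma):=\sum_{k=1}^n\int c(Q)\,\sigma_k(dQ).
\]
Write $\pi(\varphi):=\sum_{k=0}^n\pi_k(\varphi_k)$. We say that $\zeta=(\varphi,\chi)$ \emph{covers} $\xi$ if
\begin{equation}\label{eq:cover}
\alpha_n(\xi)\le\pi(\varphi)+c(\sigma)\qquad\text{for every flow }\sigma.
\end{equation}

\begin{Proposition}\label{prop:static}
Let $\xi\ge0$ be u.s.a.\ with $V:=\tilde P(\mu)<\infty$. Then $\xi$ is covered by some $\zeta$ with $\mu(\zeta)=V$. If $\xi$ is bounded and $\eps>0$, it is covered by a regular $\zeta$ with $\mu(\zeta)=V+\eps$.
\end{Proposition}

\begin{proof}
{\bf 1. The multiplier for $\gamma_k\le g_k$.}
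Let $S$ be the topological disjoint union of the intervals $\Ih$, over all $k$ and $I$. It is locally compact and $\sigma$-compact. For $Q\in\Gamma_k$ with $x(Q)\in I$, define $f_Q$ on $S$ by
\[
f_Q:=\gamma_Q/g_k\ \text{ on }I,\qquad f_Q(b):=Q[X_{t_k}=b]/m_I(b)\ \text{ for }b\in\Ih\setminus I,
\]
and $f_Q:=0$ elsewhere. If $x(Q)\notin O_k$, let $f_Q:=0$. As in Lemma \ref{lem:comp}, $\gamma_Q(z)/(2|z-b|)\to Q[X_{t_k}=b]$ as $z\to b$. So $f_Q$ is continuous.

Enumerate the components of $O_k$. Let $\Gamma_k^j$ consist of the $Q\in\Gamma_k$ that start outside $O_k$, or that start in one of the first $j$ components $I$ and stay in $K_I^j$. These sets increase to $\Gamma_k$. In the second case $\gamma_Q(z)\le2\,\mathrm{dist}(z,\R\setminus K_I^j)$, and this bound is at most a constant times $g_k(z)$, by the definition of $\Ih$. So the functions $f_Q$, $Q\in\Gamma^j_k$, are uniformly bounded and supported in one compact set.

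Let $\Sigma$ be the convex set of flows with $\pi\le\mu$ such that, for some $j$, $\sigma_k$ is carried by $\Gamma_k^j$ for all $k\le n$. For $\sigma\in\Sigma$, the function $f_\sigma:=\sum_{k\le n}\int f_Q\,\sigma_k(dQ)$ is continuous with compact support, and equals $\gamma_k/g_k$ on $I$. Proposition \ref{prop:relax}, applied to $\sigma/(1\vee\|f_\sigma\|_\infty)$, gives $\alpha_n(\xi)\le V(1\vee\|f_\sigma\|_\infty)$. Equivalently,
\[
\min_{|\eta|\le V}\big\{\alpha_n(\xi)-\eta(f_\sigma)+|\eta|\big\}\le V,
\]
where $\eta$ ranges over positive measures on $S$. This set of measures is vaguely compact. The expression is affine in each variable and lower semicontinuous in $\eta$. By (F4), there is a single $\eta$ such that
\begin{equation}\label{eq:eta}
\alpha_n(\xi)-\eta(f_\sigma)\le p:=V-|\eta|\qquad\text{for all }\sigma\in\Sigma.
\end{equation}

Choose $\chi_k\in\Cc_k$ with $\chi_k''=2\eta/g_k$ on each $I$ and $j_I(b)=\eta(\{b\})/m_I(b)$. Such a function is finite on $\Ih$, because $|z-b|/g_k(z)$ is bounded near $b\in\Ih\setminus I$. It vanishes on $\Ih\setminus I$ after adding an affine function. Where $\eta(\Ih)=0$, we take $\chi_k=0$. Then $\sum_k\langle\chi_k\rangle_k=|\eta|$, and \eqref{eq:Taylor} gives $c(Q)=\eta(f_Q)$ for $Q\in\Gamma_k$.

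\medskip
\noindent{\bf 2. The multiplier for $\pi\le\mu$, with a truncated payoff.}
Fix $N$. Apply Lemma \ref{lem:thin}(ii) with $h_k=\1_{\Gamma_k^j}$ and $h_{n+1}=1$, use \eqref{eq:eta}, and let $j\to\infty$. This gives $\alpha_n(\xi\wedge N)\le p+c(\sigma)$ for every flow with $\pi\le\mu$. For an arbitrary flow, apply the same lemma with $h_{k+1}=\frac{d(\pi_k\wedge\mu_k)}{d\pi_k}\circ x$, $0\le k\le n$. We obtain
\begin{equation}\label{eq:penalty}
\alpha_n(\xi\wedge N)-c(\sigma)-N\sum_{k=0}^n|(\pi_k-\mu_k)^+|\le p.
\end{equation}

View $(\pi_k)_k$ and $(\mu_k)_k$ as measures $\pi$ and $\muh$ on the compact space $\Zc:=\{0,\dots,n\}\times[-\infty,\infty]$. Let
\[
\Ac:=\big\{(r,\pi):\ \pi\text{ comes from a flow }\sigma\text{ with }0\le r\le\alpha_n(\xi\wedge N)-c(\sigma)\big\}.
\]
Flows form a Borel set, on which $\alpha_n(\xi\wedge N)-c(\sigma)$ is u.s.a. So $\Ac$ is analytic. Given a probability measure on a compact subset of $\Ac$, select a corresponding flow for each point by (F1). The average of these flows is a flow, and it shows that the barycenter lies in $\Ac$.

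By \eqref{eq:penalty} and Lemma \ref{lem:choquet}, there is a Borel function $\varphi^N:\Zc\to[0,N]$ with $r\le p-\muh(\varphi^N)+\pi(\varphi^N)$ on $\Ac$. The zero flow gives $\muh(\varphi^N)\le p$. Therefore
\begin{equation}\label{eq:phiN}
\alpha_n(\xi\wedge N)\le p-\muh(\varphi^N)+\pi(\varphi^N)+c(\sigma)\qquad\text{for every flow},
\end{equation}
since the inequality is trivial when $c(\sigma)>\alpha_n(\xi\wedge N)$.

\medskip
\noindent{\bf 3. Removing the truncation.}
By (F5), choose $\psi^N\in\mathrm{conv}(\varphi^N,\varphi^{N+1},\dots)$ converging $\muh$-a.e. Put $\varphi:=\limsup_N\psi^N$ and $\psi^*:=\sup_N\psi^N$ everywhere. Fatou's lemma gives $\muh(\varphi)\le\liminf_N\muh(\psi^N)\le p$. Each $\psi^N$ is bounded, so $\psi^*<\infty$ wherever $\varphi<\infty$. Also, \eqref{eq:phiN} holds with $\psi^N$ in place of $\varphi^N$.

Let $\sigma$ be a flow with $\pi(\varphi)<\infty$. Apply Lemma \ref{lem:thin}(ii) with $h_{k+1}=\1_{\{\psi^*_k\circ x\le j\}}$. For the resulting flow, $\limsup_N\pi'(\psi^N)\le\pi'(\varphi)$ by the reverse Fatou lemma. Hence, for every $N_0$,
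\[
\alpha_n(\xi\wedge N_0)-N_0\,\pi(\{\psi^*>j\})\le p-\muh(\varphi)+\pi(\varphi)+c(\sigma).
\]
Let $j\to\infty$ and then $N_0\to\infty$. Now add the constant $p-\muh(\varphi)\ge0$ to $\varphi_0$. This gives \eqref{eq:cover} when $|\sigma_1|=1$, and hence for all flows by homogeneity. The price is $p+|\eta|=V$.

\medskip
\noindent{\bf 4. Bounded payoffs.}
Let $\xi\le N$. We claim that there is a finite union $S_0\subset S$ of compact subintervals of the open components $I$ with the following property: every flow with $\pi\le\mu$, and $\gamma_k\le g_k$ on $S_0$, satisfies $\alpha_n(\xi)\le V+\eps$. Granting this, repeat Steps 1 and 2 with $V+\eps$ in place of $V$, with the supremum norm over $S_0$, and with $\eta$ carried by $S_0$. Then $\chi_k$ vanishes outside finitely many components, and $\chi_k''$ is finite. Adding $p-\muh(\varphi^N)$ to $\varphi^N_0$ gives the required regular position.

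To prove the claim, fix $\delta\in(0,1)$. Choose finitely many components $I$, at most $l\ge1$ in total, and compact intervals $L_I\subset I$, such that $\mu_{k-1}(O_k\setminus\bigcup_IL_I)\le\delta$ for each $k$. Let $b$ be the right endpoint of a chosen $I$. We pick $z_I^+\in(\max L_I,b)$ as follows.
\begin{itemize}
\item[(a)] If $b\in\Ih$, take $z_I^+$ so close to $b$ that $g_k(z)\ge(1-\delta)g_k(z_I^+)\frac{b-z}{b-z_I^+}$ on $[z_I^+,b]$.
\item[(b)] If $b\notin\Ih$, take $\max L_I<z_0<z_I^+$ with $g_k(z_0)\le(z_I^+-z_0)\delta/l$. This is possible because $b=\infty$ or $m_I(b)=0$.
\end{itemize}
Pick $z_I^-$ symmetrically, and let $S_0:=\bigcup_I[z_I^-,z_I^+]$.

Let $\sigma$ be a flow as in the claim. For $k\le n$, we obtain $\rho_k$ from $\sigma_k$ by two changes. We delete the laws starting in $O_k\setminus\bigcup_IL_I$. For the laws starting in $L_I$, we stop $X$ at those points $z_I^\pm$ that are of type (b). Put $\rho_{n+1}:=\sigma_{n+1}$. In case (b), Doob's inequality bounds the $Q$-probability of reaching $z_I^+$ by $\gamma_Q(z_0)/(2(z_I^+-z_0))$. So each such point affects a mass of at most $\delta/(2l)$. Lemma \ref{lem:thin}(i) gives a flow $\sigma'\le\rho$ with $|\alpha_n-\alpha_n'|\le(n+1)\delta$.

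We have $\pi'\le\mu$, and $\gamma_k'\le\gamma_k\le g_k$ on $S_0$. The function $\gamma_k'$ vanishes outside the chosen components. In case (b) it also vanishes on $[z_I^+,b)$. In case (a) it is convex on $[z_I^+,b]$ and zero at $b$. Hence $(1-\delta)\gamma_k'\le g_k$ everywhere. Proposition \ref{prop:relax} gives $\alpha_n(\xi)\le V/(1-\delta)+N(n+1)\delta$, which proves the claim for small $\delta$.
\end{proof}

\subsection{Construction of the dynamic strategy}\label{sub:dyn}

This subsection, like the definition of flows, uses the intervals $\Ih$ but not the marginals. It therefore also applies with $O_k=I=\Ih=\R$, in which case $\Mc^J=\Mc$. Fix $\zeta$. For a u.s.a.\ function $f:\Om_r\to[0,\infty]$ and $\om\in\Om_q$, set
\[
\Ec_{q,r}f(\om):=\sup\{Q(f)-c(Q):\ Q\in\Gamma_{q,r},\ e(Q)=\om\},
\]
with $\sup\emptyset:=0$. If there is any such $Q$, the constant extension of $\om$ is one, and it has cost zero. So $\Ec_{q,r}f\ge0$. By (F1), $\Ec_{q,r}f$ is u.s.a. We write $\Ec_k:=\Ec_{t_{k-1},t_k}$.

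\begin{Lemma}\label{lem:DP}
{\rm(i)} If $w$ is Borel and $\Ec_{q,r}f\le w$, there is a Borel function $\bar f\ge f$ with $\Ec_{q,r}\bar f\le w$.

\noindent{\rm(ii)} For $q<u<r$ in one period, $\Ec_{q,u}\Ec_{u,r}f\le\Ec_{q,r}f$.
\end{Lemma}

\begin{proof}
(i) Consider the following property of a set $A\subset\Om_r\times\R_+$: for every $Q\in\Gamma_{q,r}$, the outer $Q\otimes\mathrm{Leb}$-measure of $A$ is at most $w(e(Q))+c(Q)$. If $A_y$ are the sections of an analytic set, then $(y,Q)\mapsto(Q\otimes\mathrm{Leb})(A_y)$ is u.s.a.\ by (F1). So the set of $y$ for which $A_y$ fails the property is analytic. The analytic set $\{(\om,a):a<f(\om)\}$ has the property. By (F2), it is contained in a Borel set $\bar A$ with the property. Take $\bar f(\om):=\mathrm{Leb}(\bar A_\om)$.

(ii) Fix $Q\in\Gamma_{q,u}$, $N$ and $\eps$. If $x(Q)\notin O_k$, all paths are constant and there is nothing to prove. So let $x(Q)\in I$. By (F1), there is a Borel kernel such that, for $Q$-a.e.\ $\om$,
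\[
Q_\om\in\Gamma_{u,r},\qquad e(Q_\om)=\om,\qquad Q_\om(f)-c(Q_\om)\ge\Ec_{u,r}f(\om)\wedge N-\eps.
\]
Let $A_j$ be the set of $\om$ for which $Q_\om$ stays in $K_I^j$. Continue $Q$ by $Q_\om$ on $A_j$, and by a constant path elsewhere. The resulting law is in $\Gamma_{q,r}$ and has cost $c(Q)+\int_{A_j}c(Q_\om)\,Q(d\om)$. Hence
\[
\Ec_{q,r}f(e(Q))\ge Q\big((\Ec_{u,r}f\wedge N)\1_{A_j}\big)-c(Q)-\eps.
\]
Let $j,N\to\infty$ and $\eps\to0$.
\end{proof}

\begin{Proposition}\label{prop:dyn}
Let $\xi\ge0$ be u.s.a.\ and covered by $\zeta$. Then there is an $\F$-predictable $H$ such that \eqref{eq:dualMT} holds $\Mc^J$-q.s.
\end{Proposition}

\begin{proof}
{\bf 1. Value functions.}
We write $\varphi_k$ for $\varphi_k(X_{t_k})$ and use the convention $(\infty-\infty)^+=0$. Define u.s.a.\ functions by $v_n:=\xi$ and $v_{k-1}:=\Ec_k(v_k-\varphi_k)^+$. We claim that
\begin{equation}\label{eq:Lk}
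\alpha_k(v_k)\le\sum_{i=0}^k\pi_i(\varphi_i)+\sum_{i=1}^k\sigma_i(c)
\end{equation}
for every flow $(\sigma_1,\dots,\sigma_k,\alpha_k)$ over the first $k$ periods. For $k=n$ this is \eqref{eq:cover}.

Assume \eqref{eq:Lk} for $k$, and take a flow over $k-1$ periods whose right-hand side $L$ is finite. By (F1), choose a Borel kernel $Q_\om\in\Gamma_k$ with $e(Q_\om)=\om$ and
\[
Q_\om\big((v_k-\varphi_k)^+\big)-c(Q_\om)\ge v_{k-1}(\om)\wedge N-\eps\qquad\text{for $\alpha_{k-1}$-a.e. }\om.
\]
Restrict $\alpha_{k-1}$ to $\{c(Q_\om)\le j\}$, and let $\sigma_k$ be the image of this restriction under $\om\mapsto Q_\om$. Let $\alpha_k$ be the restriction of $\beta_k$ to $\{v_k>\varphi_k,\ \varphi_k\le l\}$. Then \eqref{eq:Lk} gives $\alpha_k(v_k-\varphi_k)\le L+\sigma_k(c)$. Letting $l\to\infty$, we get
\[
\int_{\{c(Q_\om)\le j\}}(v_{k-1}\wedge N-\eps)\,d\alpha_{k-1}\le\beta_k\big((v_k-\varphi_k)^+\big)-\sigma_k(c)\le L.
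\]
Letting $j,N\to\infty$ and $\eps\to0$ proves \eqref{eq:Lk} for $k-1$. For $k=0$ and Dirac masses $\alpha_0$, we obtain $v_0\le\varphi_0$.

\medskip
\noindent{\bf 2. Borel majorants.}
Put $w_0:=\varphi_0$. Given a Borel function $w_{k-1}\ge v_{k-1}$, Lemma \ref{lem:DP}(i) gives a Borel function $G_k\ge(v_k-\varphi_k)^+$ with $\Ec_kG_k\le w_{k-1}$. Put $w_k:=G_k+\varphi_k\ge v_k$.

Fix $k$ and write $[a,b]:=[t_{k-1},t_k]$. It suffices to construct $H$ on $(a,b]$ such that, $\Mc^J$-q.s., $\int_a^bH^2d\Xcr<\infty$ and
\begin{equation}\label{eq:period}
w_{k-1}+\Delta\chi_k(X_a,X_t)+\int_a^tH\,dX\ \ge\ G_k\1_{\{t=b\}},\qquad t\in[a,b].
\end{equation}
Indeed, induction on $k$ then shows that $\Psi+H\cdot X$ is nonnegative and is at least $w_k$ at time $t_k$. Since $w_n\ge\xi$, this gives \eqref{eq:dualMT}.

Let $\D$ be the union of the successive dyadic subdivisions of $[a,b]$. We construct Borel functions $Z_q:\Om_q\to[0,\infty]$, $q\in\D$, with $Z_a=w_{k-1}$, $Z_b=G_k$ and
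\begin{equation}\label{eq:Z}
\Ec_{q,r}Z_r\le Z_q\qquad\text{whenever $q<r$ are neighbors in one subdivision.}
\end{equation}
Suppose that \eqref{eq:Z} holds for $q,r$, and let $u$ be their midpoint. By Lemma \ref{lem:DP}(ii), $\Ec_{q,u}(\Ec_{u,r}Z_r)\le Z_q$. Lemma \ref{lem:DP}(i) then gives a Borel function $Z_u\ge\Ec_{u,r}Z_r$ with $\Ec_{q,u}Z_u\le Z_q$, as required.

\medskip
\noindent{\bf 3. Definition of $H$.}
Put $Y_q:=Z_q-\chi_k(X_q)$. Let $Y_t^+:=\limsup_{\D\ni q\downarrow t,\,q>t}Y_q$ for $t<b$, and $Y_b^+:=Y_b$.

For $q\in\D$, consider the event in $\Fc_q$ on which $(Y_r)_{r\in\D,r\le q}$ is bounded and has finitely many upcrossings of each rational interval. On this event, the path equal to $Y^+$ on $[a,q)$ and to $Y_q$ on $[q,b]$ is c\`adl\`ag. Let $U_q$ be its covariation with $X_{q\wedge\cdot}$ on $[a,b]$, computed by the functional in (F7). Off this event, let $U_q:=0$. Let $A_q$ be the quadratic variation of $X$ on $[a,q]$, computed in the same way. Both variables are $\Fc_q$-measurable.

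For $t\in(a,b]$, let $q_i(t)$ be the last point of the $i$-th subdivision strictly before $t$. Set
\[
\widehat U_t:=\limsup_iU_{q_i(t)},\qquad
\widehat A_t:=\limsup_iA_{q_i(t)},\qquad
H_t^0:=\limsup_i\frac{\widehat U_t-U_{q_i(t)}}{\widehat A_t-A_{q_i(t)}},
\]
where undefined or infinite expressions are replaced by $0$. These processes are $\F$-predictable. Define $H:=(H^0+\chi_k'(X_a))\1_{\{w_{k-1}<\infty\}}$ on $(a,b]$.

\medskip
\noindent{\bf 4. Verification under localized laws.}
Fix $I$ and $j$. Call a law on $\Om_b$ \emph{localized} if a.s.\ $X_a\in I$ and $w_{k-1}\le j$, and if $X$ is a martingale on $[a,b]$ with values in $K_I^j$. Under such a law $\P'$, the conditional law of $X|_{[0,r]}$ given $\Fc_q$ belongs a.s.\ to $\Gamma_{q,r}$. Also, $\chi_k$ is bounded on $K_I^j$. So \eqref{eq:Z} and the tower property show that $(Y_q)_{q\in\D}$ is a supermartingale bounded from below. Hence $Y^+$ is a c\`adl\`ag supermartingale in the usual augmentation, and $\E^{\P'}[Y_a^+]\le\E^{\P'}[Y_a]$.

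Conditioning on an event in $\Fc_{a+}$ preserves localized laws. If $\{Y_a^+>Y_a\}$ had positive probability, conditioning on it would contradict the last inequality. So $Y_a^+\le Y_a$ a.s.

Every equivalent local martingale measure for $X$ on $[a,b]$ is localized as well. By (F6), $Y^+=Y_a^++\int_a^\cdot H'dX-\Lambda$, with $H'$ predictable and $\Lambda$ nondecreasing, $\Lambda_a=0$. Since $X$ is continuous, a.s.
\[
\widehat U_t=\int_a^tH'd\Xcr,\qquad\widehat A_t=\int_a^td\Xcr,
\]
and these processes agree with $U$ and $A$ on $\D$. Lebesgue's differentiation theorem, after the time change by $\widehat A$, shows that $H^0=H'$ holds $d\Xcr$-a.e. Therefore $\int_a^bH^2d\Xcr<\infty$ and
\[
w_{k-1}+\Delta\chi_k(X_a,X_t)+\int_a^tH\,dX=Y_a+\int_a^tH^0dX+\chi_k(X_t)\ge Y_t^++\chi_k(X_t).
\]
At $t=b$, the right side is $G_k$. For $t<b$ it is nonnegative, because $Z\ge0$ and the convex function $\chi_k$ is upper semicontinuous on $K_I^j$. This proves \eqref{eq:period} under $\P'$.

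\medskip
\noindent{\bf 5. General laws.}
Let $\P\in\Mc^J$. On $\{w_{k-1}=\infty\}$, \eqref{eq:period} is trivial. On $\{X_a\notin O_k\}$, the path is constant on $[a,b]$, and \eqref{eq:period} follows from $\Ec_kG_k\le w_{k-1}$.

Let $F:=\{X_a\in I\cap K_I^j,\ w_{k-1}\le j\}$ have positive probability, and let $\tau$ be the first time from $a$ on at which $X$ hits an endpoint of $K_I^j$. The law of $X_{\tau\wedge\cdot}$ under $\P[\,\cdot\,|F]$ is localized. Since $H$ is predictable, Step 4 gives the integrability of $H$ and \eqref{eq:period} a.s.\ on $F\cap\{X=X_{\tau\wedge\cdot}\text{ on }[a,b]\}$. On $\{X_a\in I\}$, the path has compact range in $\Ih$ and is absorbed at the points of $\Ih\setminus I$. So, as $I$ and $j$ vary, these events cover $\{X_a\in O_k,\ w_{k-1}<\infty\}$ up to a null set.
\end{proof}

\subsection{End of the proofs}\label{sub:end}

\begin{proof}[Proof of Theorem \ref{th:MT}]
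If $\tilde P(\mu)=\infty$, use Lemma \ref{lem:weak} and take $\varphi_0\equiv\infty$, $H=0$. Otherwise combine Lemma \ref{lem:weak} with Propositions \ref{prop:static} and \ref{prop:dyn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:GTT}]
Taking expectations gives $P(\mu)\le D(\mu)$. For the converse we use two facts from \cite{GTT}, which need only the hypotheses of the theorem. First, the primal values for $\Phi\vee(-N)$ converge to $P(\mu)$ as $N\to\infty$ \cite[proof of Proposition 4.8]{GTT}. Since $D(\mu)$ is monotone in $\Phi$, we may assume that $\Phi$ is bounded. Second, for bounded $\Phi$, \cite[Theorem 2.4(i) and Lemma 4.5]{GTT} give
\[
P(\mu)=\inf_\lambda\Big\{\sum_{k=1}^n\mu_k(\lambda_k)+V_\lambda\Big\},\qquad
V_\lambda:=\sup_{\Pb\in\Pcb^0}\E^{\Pb}\Big[\Phi-\sum_{k=1}^n\lambda_k(B_{T_k})\Big],
\]
where the $\lambda_k$ are continuous with linear growth. Fix $\lambda$ with $V_\lambda<\infty$. Choose $L>0$ so that
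\[
\xi:=\Phi\circ\Rs-\sum_{k=1}^n\lambda_k(X_{t_k})+L+L\sum_{k=1}^n|X_{t_k}|\ \ge0.
\]
We work with $J_k\equiv\R$ and $\chi_k(x):=(n+1-k)L|x|$. When $X_0=0$,
\begin{equation}\label{eq:tele}
\sum_{k=1}^n\big(\chi_k(X_{t_k\wedge t})-\chi_k(X_{t_{k-1}\wedge t})\big)=L\sum_{k=1}^n|X_{t_k\wedge t}|.
\end{equation}
By Lemma \ref{lem:time}(i), every $\P\in\Mc$ with $X_0=0$ therefore satisfies
\begin{equation}\label{eq:global}
\E^\P[\xi]\le V_\lambda+L+\sum_{k=1}^n\E^\P[\chi_k(X_{t_k})-\chi_k(X_{t_{k-1}})].
\end{equation}
The constant path shows that $V_\lambda+L\ge0$. Let $\varphi_0(0):=V_\lambda+L$, let $\varphi_0:=\infty$ elsewhere, and let $\varphi_k:=0$ for $k\ge1$.

We check that $(\varphi,\chi)$ covers $\xi$. It is enough to consider flows with $\alpha_0=\delta_0$ and $c(\sigma)<\infty$. Let $\P_0:=\delta_0$, and let $\P_k$ be $\beta_k$ plus the constant extension of $\P_{k-1}-\alpha_{k-1}$. Then $\P_n\ge\alpha_n$. Since $c(\sigma)<\infty$, $\P_n$ is a martingale law, and the last sum in \eqref{eq:global} equals $c(\sigma)$. This gives \eqref{eq:cover}.

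Take $H$ from Proposition \ref{prop:dyn}, and put $H':=H-\sum_k\chi_k'(X_{t_{k-1}})\1_{(t_{k-1},t_k]}$. Let $\Hb$ correspond to $H'$ by Lemma \ref{lem:time}(iii). By \eqref{eq:dualMT} and \eqref{eq:tele}, we have $\Pcb^0$-q.s.
\[
V_\lambda+\sum_{k=1}^n\lambda_k(B_{T_k})+(\Hb\cdot B)_{T_n}\ge\Phi,\qquad
(\Hb\cdot B)_t\ge-V_\lambda-L-L\sum_{k=1}^n|B_{T_k\wedge t}|.
\]
The lower bound is of class (D), so $\Hb\cdot B$ is a strong supermartingale. Adding $V_\lambda$ to $\lambda_1$ shows that $D(\mu)\le\sum_k\mu_k(\lambda_k)+V_\lambda$. Taking the infimum over $\lambda$ concludes the proof.
\end{proof}

\appendix
\section{Appendix}

\subsection{A minimax lemma for analytic sets of measures}

Let $\muh$ be a finite measure on a compact metric space $\Zc$, and let $N>0$. Let $\Yc$ be the set of pairs $(r,\pi)$, where $r\in[0,N]$ and $\pi$ is a positive measure on $\Zc$ with $|\pi|\le n+1$. With the weak topology, $\Yc$ is compact, convex and metrizable.

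\begin{Lemma}\label{lem:choquet}
Let $\Ac\subset\Yc$ be analytic, and suppose that it contains the barycenter of every probability measure carried by a compact subset of $\Ac$. If $r-N|(\pi-\muh)^+|\le p$ on $\Ac$, then there is a Borel function $\varphi:\Zc\to[0,N]$ with $r-\pi(\varphi)+\muh(\varphi)\le p$ on $\Ac$.
\end{Lemma}

\begin{proof}
For $y=(r,\pi)$, put $L(\varphi,y):=r-\pi(\varphi)+\muh(\varphi)$. For $A\subset\Yc$, put $F(A):=\inf_\varphi\sup_{y\in A}L(\varphi,y)$, where $\varphi:\Zc\to[0,N]$ is Borel and $F(\emptyset)=-\infty$. Clearly $F$ is monotone.

(i) Let $A_j\uparrow A$ be nonempty sets. Choose $\varphi^j$ with $\sup_{A_j}L(\varphi^j,\cdot)\le F(A_j)+1/j$. By (F5), take $\psi^j\in\mathrm{conv}(\varphi^j,\varphi^{j+1},\dots)$ converging $\muh$-a.e., and let $\varphi:=\limsup_j\psi^j$ everywhere. Then $\muh(\varphi)=\lim_j\muh(\psi^j)$, and $\pi(\varphi)\ge\limsup_j\pi(\psi^j)$ for every $\pi$. Hence $L(\varphi,y)\le\sup_jF(A_j)$ on $A$. So $F(A)=\sup_jF(A_j)$. Taking a constant sequence of sets shows that the infimum in $F$ is attained.

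(ii) Let $K\ne\emptyset$ be compact. Its closed convex hull $\widehat K$ is the set of barycenters of probability measures on $K$. So $\sup_KL(\varphi,\cdot)=\sup_{\widehat K}L(\varphi,\cdot)$ for each Borel $\varphi$. The infimum of $L(\cdot,y)$ is $r-N|(\pi-\muh)^+|$, over continuous as well as over Borel functions. By (F4),
\[
F(K)\le\inf_{\varphi\text{ continuous}}\max_{K}L(\varphi,\cdot)=\max_{\widehat K}\big(r-N|(\pi-\muh)^+|\big)\le F(K).
\]
Thus continuous functions suffice on compact sets, and so $F(K_j)\downarrow F(K)$ for compact sets $K_j\downarrow K$. Moreover, $F(K)\le p$ if $K\subset\Ac$.

By (F3), $F(\Ac)\le p$. The attainment in (i) gives $\varphi$.
\end{proof}

\subsection{Classical facts}

\begin{itemize}
\item[(F1)] \cite[Propositions 7.47--7.50]{BS}. The supremum of a u.s.a.\ function over the sections of an analytic set is u.s.a. The integral of a nonnegative u.s.a.\ function against a Borel kernel is u.s.a. An analytic subset of a product of Polish spaces has a universally measurable selector on its projection. Such a selector agrees with a Borel map a.e.\ for any given finite measure.

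\item[(F2)] First reflection theorem, in its form for analytic sets \cite[Theorem 35.10]{Kechris}. Consider a property of subsets of a Polish space $E$. Suppose that, for every Polish space $E'$ and analytic set $A\subset E'\times E$, the set of $y$ whose section $A_y$ has the property is coanalytic. Then every analytic set with the property is contained in a Borel set with the property.

\item[(F3)] Choquet's theorem \cite[III.27--28]{DM}. Let $F$ be a monotone $[-\infty,\infty]$-valued function on the subsets of a compact metric space. Suppose that it is continuous along increasing sequences of sets and along decreasing sequences of compact sets. Then $F(A)=\sup\{F(K):K\subset A\text{ compact}\}$ for every analytic $A$.

\item[(F4)] Minimax theorem \cite{Fan}. Let $K$ be a compact convex subset of a Hausdorff topological vector space, and let $C$ be convex. Let $L:K\times C\to\R$ be convex and lower semicontinuous in the first variable, and concave in the second. Then $\min_K\sup_CL=\sup_C\min_KL$.

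\item[(F5)] \cite[Lemma A1.1]{DelS}. For measurable functions $f_j$ with values in $[0,\infty)$ on a finite measure space, there are $\tilde f_j\in\mathrm{conv}(f_j,f_{j+1},\dots)$ that converge a.e.\ in $[0,\infty]$.

\item[(F6)] Optional decomposition \cite[Theorem 1]{FK}. Let $X$ be a continuous local martingale, under the usual conditions. Let $Y$ be c\`adl\`ag and a supermartingale under every equivalent local martingale measure for $X$. Then $Y=Y_0+H\cdot X-\Lambda$, where $H$ is predictable and $X$-integrable, and $\Lambda$ is adapted and nondecreasing with $\Lambda_0=0$.

\item[(F7)] Pathwise covariation \cite[Theorem 3]{Karandikar}. There is a Borel functional of pairs of c\`adl\`ag paths which, evaluated along any pair of semimartingales, is a.s.\ their quadratic covariation.
\end{itemize}

\end{document}
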